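\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\begin{document}

\title{Matrix groups and congruence isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many basic questions about finitely generated groups of integer matrices cannot be answered by an algorithm. Membership in such a group is undecidable \cite{Mh}, so is the isomorphism of two of them \cite{Mi}, and there is no uniform way to list their finite quotients \cite{DR}. The image of the group modulo any one integer is of course computable. This paper is about what can be decided for all moduli at once.

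Let $\Gamma$ be a finitely generated subgroup of $\GL_n(\Q)$, say $\Gamma\le\GL_n(\Z[1/s])$. Its \emph{congruence completion} $\ol\Gamma$ is its closure in $\prod_{p\nmid s}\GL_n(\Z_p)$; the integer $s$ is part of the data. Three problems present themselves. Does a given matrix lie in $\ol\Gamma$? Are two such completions conjugate? Are they isomorphic as topological groups?

Previous work deals with two opposite extremes. A virtually soluble subgroup of $\GL_n(\Z)$ is virtually polycyclic, and its congruence completion is its profinite completion. Here Segal has recently proved

\begin{main}\label{segal}\emph{\cite{S2}}
One can decide whether two virtually polycyclic groups have isomorphic profinite completions.
\end{main}

At the other extreme, Detinko, Flannery and Hulpke compute the congruence closure of a Zariski-dense subgroup of $\mathrm{SL}_n(\Q)$ or $\mathrm{Sp}_{2n}(\Q)$ \cite{DFH1,DFH2}; see \cite{DFH3} for a partial extension to number fields. Their algorithms, which are practical, settle the first problem for those groups. To our knowledge all three problems have been open in general. We solve them with no restriction on $\Gamma$.

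\begin{main}\label{member}
Given a finitely generated group $\Gamma\le\GL_n(\Z[1/s])$ and a matrix $g\in\GL_n(\Z[1/s])$, one can decide whether $g\in\ol\Gamma$.
\end{main}

\begin{main}\label{iso}
Given finitely generated groups $\Gamma\le\GL_n(\Z[1/s])$ and $\Gamma^\dag\le\GL_{n^\dag}(\Z[1/s^\dag])$, one can decide whether $\ol\Gamma\cong\ol{\Gamma^\dag}$. Given also finitely generated subgroups $A\le\Gamma$, $A^\dag\le\Gamma^\dag$ whose closures are normal, one can decide whether some isomorphism $\ol\Gamma\to\ol{\Gamma^\dag}$ carries $\ol A$ onto $\ol{A^\dag}$.
\end{main}

\begin{main}\label{conj}
Given two finitely generated subgroups of $\GL_n(\Z[1/s])$, one can decide whether their images in $\GL_n(\Z/m\Z)$ are conjugate for every $m$ prime to $s$; equivalently, whether their congruence completions are conjugate.
\end{main}

Groups are given here by generating matrices, and the algorithms are uniform in $n$ and $s$. Groups over number fields are covered by restriction of scalars.

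The \emph{profinite} isomorphism problem is undecidable for finitely presented residually finite groups \cite{BW}. Theorem \ref{iso} solves it in three new classes.

\begin{main}\label{prof}
One can decide whether two groups have isomorphic profinite completions within each of the following classes:
\begin{itemize}
\item[(a)] finitely generated subgroups of the groups $\GL_n(\Z[1/s])$ in which every subgroup of finite index contains a congruence subgroup, given by generating matrices;
\item[(b)] extensions of a virtually polycyclic group by a finitely generated free group, given by finite presentations;
\item[(c)] non-uniform irreducible lattices in connected linear semisimple Lie groups of real rank at least $2$ without compact factors, given by finite presentations.
\end{itemize}
\end{main}

Membership of the class is promised, not tested. Part (b) contains Theorem \ref{segal}. It concerns a class where the ordinary isomorphism problem is \emph{undecidable}, already for $\Z^4$-by-free groups, by work of Zimmermann and Levitt (see \cite{Le}). Part (c) is an algorithmic companion to Aka's theorem that only finitely many arithmetic groups with the congruence subgroup property can share a profinite completion \cite{Ak}.

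The method comes from \cite{S2}. The equations for an isomorphism of completions involve powers of matrices with unknown exponents in $\wh\Z$. Segal's idea is that tori are rigid: after composing with an inner automorphism, the troublesome exponents are ordinary integers. They can then be enumerated, and what remains is a question for Ax's theorem. We need that theorem in its first-order form.

\begin{main}\label{ax}\emph{\cite{Ax}}
One can decide whether a given sentence in the language of rings is true in $\Z_p$ for every prime $p$.
\end{main}

In \cite{S2} the part of the group that escapes rigidity is the completed Fitting subgroup, and a finite presentation is at hand. For a general matrix group we have no presentation, and the corresponding part involves simple algebraic groups at every prime. Our work is to compute this part, to recognise it inside the abstract profinite group, and to describe its isomorphisms by a single formula. The first task is an effective form of the strong approximation theorem of \cite{MVW,No}. None of our algorithms is intended to be practical.

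\section{Outline of the proofs}

It is convenient to allow slightly more general input. A \emph{matrix group} is a group
\[
\Gamma=\langle g_1,\ldots,g_d\rangle\le\GL_{n_1}(\Z[1/s])\times\GL_{n_2}(\Z)
\]
of block diagonal matrices of size $n=n_1+n_2$. For a block diagonal matrix $g$, put $g_p=g$ if $p\nmid s$. If $p\mid s$, obtain $g_p$ from $g$ by replacing the first block with the identity. We embed $\Gamma$ in $\GL_n(\wh\Z)=\prod_p\GL_n(\Z_p)$ by $g\mapsto(g_p)$, and write $K=\ol\Gamma$ for the closure. The case $n_2=0$ is that of the Introduction.

Let $G$ be the Zariski closure of $\Gamma$ and $G^\circ$ its identity component. Let $R$ be the intersection of the kernels of all characters of $G^\circ$ over $\ol\Q$, so that $G^\circ/R$ is a torus. Put
\[
N=\Gamma\cap R,\qquad \Gamma^\sharp=\ol N\,\Gamma\le K.
\]
Let $H$ be the identity component of the Zariski closure of $N$, and $H_p$ its image under $g\mapsto g_p$. For $m\ge1$ define
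\[
P_p(m)=\langle x\in H_p(\Z_p)\mid x\text{ is a pro-}p\text{ element},\ x\equiv1\bmod m\rangle,\qquad P(m)=\prod_pP_p(m).
\]
These are closed subgroups of $\GL_n(\wh\Z)$, normalised by $K$. The first step, carried out in \S\ref{approx}, is

\begin{proposition}\label{box}
Given $\Gamma$, one can compute $m_0$ and $b$ such that the following hold for every multiple $m$ of $m_0$.
\begin{itemize}
\item[(i)] $P(m)$ is an open subgroup of $\ol N$. In particular $\Gamma^\sharp=P(m)\Gamma$.
\item[(ii)] Each element of $P_p(m)$ is a product of $b$ pro-$p$ elements of $H_p(\Z_p)$ congruent to $1$ modulo $m$. Hence one can write down a formula that defines $P_p(m)$ in $\Z_p$ for every $p$.
\item[(iii)] The group $\Delta(m)=\Gamma/(\Gamma\cap P(m))$ is virtually polycyclic, $K/P(m)$ is its profinite completion, and one can compute a finite presentation for it on $g_1,\ldots,g_d$.
\end{itemize}
\end{proposition}

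\textbf{Proof of Theorem \ref{member}.} We allow $\Gamma$ to be any matrix group and $g$ any element of $\GL_{n_1}(\Z[1/s])\times\GL_{n_2}(\Z)$. If $g\notin K$, this is visible modulo some integer. If $g\in K$ then $g\in\Gamma^\sharp$ by Lemma \ref{torus}(iii) below, so $g\gamma^{-1}\in P(m_0)$ for some $\gamma\in\Gamma$. For each $\gamma$ the last condition is decidable, by Proposition \ref{box}(ii) and Theorem \ref{ax}. So we search for a modulus and for $\gamma$ in parallel.

\begin{corollary}\label{quot}
Given a finite group $F$ and $f_1,\ldots,f_d\in F$, one can decide whether $g_i\mapsto f_i$ extends to a continuous homomorphism $K\to F$.
\end{corollary}

\begin{proof}
Represent $F$ by permutation matrices. The closure of the matrix group generated by the pairs $(g_i,f_i)$ is a subgroup of $K\times F$ that projects onto $K$. It is the graph of a homomorphism exactly when it contains no $(1,f)$ with $f\ne1$.
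\end{proof}

A central torus has no reason to be rigid, so we remove it. Call $\Gamma$ \emph{reduced} if $G^\circ$ has no nontrivial central torus. The following is proved in \S\ref{central}, and is the reason for having a second block.

\begin{proposition}\label{reduce}
Given $\Gamma$ with $n_2=0$, one can construct a reduced matrix group $\langle g_1',\ldots,g_d'\rangle$ such that $g_i\mapsto g_i'$ extends to an isomorphism of the closures.
\end{proposition}

The central result is the analogue of Proposition 2.2 of \cite{S2}. It is proved in \S\ref{rigidity}. Objects attached to a second matrix group $\Gamma^\dag$ carry a dagger.

\begin{proposition}\label{rigid}
Let $\Gamma$ and $\Gamma^\dag$ be reduced, and let $\theta:K\to K^\dag$ be an isomorphism. Then $\theta(v^{-1}\Gamma^\sharp v)=(\Gamma^\dag)^\sharp$ for some $v\in K$.
\end{proposition}

Thus the images of the $g_i$ may be sought in countably many cosets of $P^\dag(m)$, each of them definable. In \S\ref{logic} we deduce

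\begin{proposition}\label{sentences}
Given reduced $\Gamma,\Gamma^\dag$ and subgroups $A,A^\dag$ as in Theorem \ref{iso}, one can enumerate a set $\Sigma$ of sentences with these properties.
\begin{itemize}
\item[(i)] If some member of $\Sigma$ is true in every $\Z_p$, there is a continuous epimorphism $K\to K^\dag$ mapping $\ol A$ into $\ol{A^\dag}$.
\item[(ii)] If there is an isomorphism $K\to K^\dag$ mapping $\ol A$ onto $\ol{A^\dag}$, some member of $\Sigma$ is true in every $\Z_p$.
\end{itemize}
\end{proposition}

\textbf{Proof of Theorem \ref{iso}.} By Proposition \ref{reduce} we may take both groups to be reduced. We alternate between two searches.

\medskip
\emph{Search 1.} For $j=1,2,\ldots$ use Corollary \ref{quot} to construct $K/K(j)$, where $K(j)$ is the intersection of the open normal subgroups of index at most $j$. Do the same for $K^\dag$. Stop if no isomorphism between these finite groups matches the images of $A$ and $A^\dag$.

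\medskip
\emph{Search 2.} Apply Theorem \ref{ax} to the members of $\Sigma$, and to those of the set $\Sigma'$ obtained by exchanging the two groups. Stop when each set has supplied a sentence true in every $\Z_p$.

\medskip
By compactness, Search 1 stops exactly when there is no isomorphism of the required kind. If there is one, Search 2 stops. Conversely, suppose that Search 2 stops, giving epimorphisms $\alpha:K\to K^\dag$ and $\beta:K^\dag\to K$. A finitely generated profinite group is Hopfian, so both are isomorphisms. The automorphism $\beta\alpha$ maps $\ol A$ into itself, hence onto itself, as one sees in each $K/K(j)$. Since $\beta\alpha(\ol A)\le\beta(\ol{A^\dag})\le\ol A$, we get $\alpha(\ol A)=\ol{A^\dag}$.

\medskip
\textbf{Proof of Theorem \ref{conj}.} The two formulations are equivalent by compactness. Let $A=\Z^n$ be the group of integer translations, and put $V=\prod_{p\nmid s}\Z_p^n$. The affine group $\langle A,\Gamma\rangle\le\GL_{n+1}(\Z[1/s])$ has closure $V\rtimes K$, and $\ol A=V$. An isomorphism $V\rtimes K\to V\rtimes K^\dag$ that preserves $V$ restricts on $V$ to an element of $\prod_{p\nmid s}\GL_n(\Z_p)$ conjugating $K$ to $K^\dag$. Every such element arises in this way. Now apply Theorem \ref{iso}.

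\medskip
Theorem \ref{prof} is deduced in \S\ref{applications}.

\bigskip
\emph{Notation}

\medskip
\noindent
\begin{tabular}{ll}
$\ol X$, $\wh X$ & closure, profinite completion\\
$x_p$ & component at $p$ of $x\in\GL_n(\wh\Z)$\\
$\GL_n(\Z_p)$ & always regarded as a subgroup of $\GL_n(\wh\Z)$\\
$\Gamma^\circ$, $K^\circ$ & $\Gamma\cap G^\circ$ and its closure, an open normal subgroup of $K$\\
$\h$, $h$ & Lie algebra of $H$ over $\Q$, and its dimension\\
$\h_p$, $L_p$ & Lie algebra of $H_p$ over $\Q_p$, and $\h_p\cap\mathrm{M}_n(\Z_p)$\\
$\mathfrak{o}_k$ & ring of integers of a number field $k$
\end{tabular}

\section{Technicalities}

\subsection{Algebraic groups}\label{alg}

We use freely the standard algorithms for algebraic $\Q$-groups \cite{dG}, the computability of the Zariski closure of a finitely generated matrix group \cite{DJK}, and that of the multiplicative relations among given algebraic numbers \cite{Ge}.

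A basis for the characters of $G^\circ$ embeds $\Gamma^\circ/N$ in a power of $\ol\Q^{\times}$. So $\Gamma/N$ is virtually abelian, and we can compute a presentation for it on $g_1,\ldots,g_d$. The relators, evaluated in $\Gamma$, generate $N$ as a normal subgroup. Adjoin conjugates to them until the Zariski closure of the group they generate is normalised by every $g_i$. This happens eventually, because every subgroup of $\GL_n(\Q)$ has a finitely generated Zariski-dense subgroup. Thus $H$ is computable. It is normal in $G$, and $[G^\circ,G^\circ]\le H\le R$, since $[\Gamma^\circ,\Gamma^\circ]\le N$.

Call a connected group \emph{character-free} if its radical is unipotent. The property holds for $R$, and passes to quotients and to connected normal subgroups. So it holds for $H$ and each $H_p$. Such a group has no nontrivial characters, and the torsion elements of its centre have bounded order. Its abelianisation is a vector group, so there is a homomorphism
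\[
\lambda:H\to\h/[\h,\h]
\]
whose differential is the natural map; likewise for $H_p$. Recall also that in a connected group in characteristic zero every power map is dominant.

Suppose $j\ge2$, or $j=1$ and $p$ is odd. If $x\in H_p(\Z_p)$ and $x\equiv1\bmod p^i$ with $i\ge j$, then $\log x\in p^iL_p$ and $x\equiv1+\log x\bmod p^{i+1}$. Successive approximation gives:

\begin{itemize}
\item[$(*)$] Suppose a closed subgroup of $H_p(\Z_p)$ has an element congruent to $1+p^iY$ modulo $p^{i+1}$, for each $i\ge j$ and $Y\in L_p$. Then it contains every $x\in H_p(\Z_p)$ with $x\equiv1\bmod p^j$.
\end{itemize}

\subsection{Units}

The arithmetic behind rigidity is a strengthening of Chevalley's theorem \cite{Ch}, of the kind found by Grunewald and Segal \cite{GS}. We include a proof of the form we need.

\begin{lemma}\label{kummer}
Let $k$ be a number field, $U\le k^\times$ a finitely generated group, and $w_1,\ldots,w_t$ non-identity elements of $\wh U$. There are infinitely many primes $\fp$ of $k$ such that no $w_i$ maps to $1$ in $(\mathfrak{o}_k/\fp)^\times$.
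\end{lemma}

\begin{proof}
Write $U=T\times U_0$ with $T$ finite and $U_0$ free abelian. Any $w_i$ in $T$ is nontrivial modulo almost all primes. Replacing the others by their $|T|$th powers, we may assume that all $w_i$ lie in $\wh{U_0}$. The homomorphisms $U_0\to\Z$ whose continuous extension kills $w_i$ form a proper isolated subgroup of $\mathrm{Hom}(U_0,\Z)$. So some $\nu:U_0\to\Z$ kills none of the $w_i$.

By Kummer theory \cite{PS} there is $c\ge1$ such that, for every $q$, the Galois group of $k(\mu_q,U_0^{1/q})$ over $k(\mu_q)$ has index dividing $c$ in $\mathrm{Hom}(U_0,\mu_q)$. Choose $q$ with $c\nu(w_i)\not\equiv0\bmod q$ for all $i$, and a primitive $q$th root of unity $\zeta$. The map $u\mapsto\zeta^{c\nu(u)}$ belongs to the Galois group. By Chebotarev's theorem, infinitely many primes $\mathfrak P\nmid q$ of $k(\mu_q)$ satisfy
\[
u^{(\mathrm{N}\mathfrak P-1)/q}\equiv\zeta^{c\nu(u)}\bmod\mathfrak P
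\]
for all $u\in U_0$, and hence for all $u\in\wh{U_0}$. The primes of $k$ below them will do.
\end{proof}

In particular $\wh U$ embeds in the product of the local unit groups, whichever finite set of primes is omitted. Let $\psi$ be a character of $G^\circ$ defined over $k$, and $U$ the unit group of $\mathfrak{o}_k[1/s]$. The values of $\psi$ on the compact group $G^\circ(\Z_p)$ are units above $p$. So $\psi(\Gamma^\circ)\le U$, and $\psi$ extends to a continuous homomorphism $K^\circ\to\wh U$. For $x\in K^\circ$ and $\fp\mid p\nmid s$, the image of $\psi(x)$ in $k_\fp$ is $\psi(x_p)$.

We shall often use the fact that every subgroup of a virtually polycyclic group is closed in the profinite topology.

\begin{lemma}\label{torus}
\begin{itemize}
\item[(i)] $K/\ol N$ and $K^\circ/\ol N$ are the profinite completions of $\Gamma/N$ and $\Gamma^\circ/N$.
\item[(ii)] An element $x$ of $K^\circ$ lies in $\ol N$ if and only if $x_p\in R$ for almost all $p$.
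\item[(iii)] If $g\in\GL_{n_1}(\Z[1/s])\times\GL_{n_2}(\Z)$ lies in $K$, then $g\in\Gamma^\sharp$.
\end{itemize}
\end{lemma}

\begin{proof}
A basis for the characters gives $\chi:K^\circ\to\wh U^r$, whose kernel on $\Gamma^\circ$ is $N$. Its image is the closure of $\chi(\Gamma^\circ)$, which is the profinite completion of $\Gamma^\circ/N$. The composite $\wh{\Gamma^\circ}\to K^\circ\to\wh{\Gamma^\circ/N}$ is the natural map, so $\ker\chi=\ol N$. This gives (i), and (ii) follows by Lemma \ref{kummer}. In (iii) we may multiply by an element of $\Gamma$ and assume $g\in K^\circ$. Then $\chi(g)$ lies in $U^r$ and in the closure of $\chi(\Gamma^\circ)$, hence in $\chi(\Gamma^\circ)$.
\end{proof}

\subsection{Removing the central torus}\label{central}

Here we prove Proposition \ref{reduce}. Let $Z$ be the maximal central torus of $G^\circ$. It maps to $G^\circ/R$ with finite kernel. The group $G$ and the Galois group act on the two character lattices through a finite group. By averaging we find a $G$-equivariant $\Q$-homomorphism $\pi:G^\circ\to Z$ and $e\ge1$ such that $\pi(x)=x^e$ for $x\in Z$.

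Let $B$ be the image under $\pi$ of a principal congruence subgroup of $\Gamma^\circ$, so deep that $B$ is torsion-free and lies in $\GL_n(\Z[1/s])$. Then $B\cong\Z^l$ for some $l$, and $B$ is normalised by $\Gamma$. The group
\[
\Gamma_0=\{\gamma\in\Gamma^\circ\mid\pi(\gamma)\in B^e\}
\]
contains $N$ and is normal of finite index in $\Gamma$. The rule $z(\gamma)^e=\pi(\gamma)$ defines a $\Gamma$-equivariant homomorphism $z:\Gamma_0\to B$. Let $\iota$ identify $B$ with the group of integer translations in $\GL_{l+1}(\Z)$, and set
\[
\rho_0(\gamma)=\bigl(\gamma z(\gamma)^{-1},\ \iota z(\gamma)\bigr)\in\GL_n(\Z[1/s])\times\GL_{l+1}(\Z).
\]
Inducing each block from $\Gamma_0$ to $\Gamma$ gives a faithful representation $\rho$ of $\Gamma$ as a matrix group. All this is effective. Put $g_i'=\rho(g_i)$.

We check that $\rho$ induces the original congruence topology on $\Gamma$. By Lemma \ref{torus}(i), in the original topology $\Gamma_0$ is open and $z$ is continuous, where $B$ has its profinite topology. So $\rho_0$, and with it $\rho$, is continuous. In the new topology $\Gamma_0$ is open, since it is the kernel of the permutation action on the summands of the induced module. The map $z$ is continuous, since the second block is completed at all primes. So $\gamma=\gamma z(\gamma)^{-1}\cdot z(\gamma)$ depends continuously on $\rho(\gamma)$. The two closures are therefore isomorphic.

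By equivariance of $z$, the $\Gamma$-conjugates of $\rho_0$ differ from $\rho_0$ by automorphisms of $\GL_n\times\mathbb{G}_a^l$. Hence $\rho(\Gamma_0)$ and $\rho_0(\Gamma_0)$ have isomorphic Zariski closures. The identity component of the latter lies in $G_1\times\mathbb{G}_a^l$ and projects onto $G_1$, where $G_1\le\ker\pi$ and $G_1Z=G^\circ$. A central torus in it thus lies in $G_1$ and is central in $G^\circ$. So it lies in the finite group $Z\cap\ker\pi$, and is trivial.

\section{Making strong approximation effective}\label{approx}

This section proves Proposition \ref{box}. Put $N_1=\Gamma\cap H$ and $M=\ol{N_1}$. The group $N_1$ has finite index in $N$ and is Zariski-dense in $H$. Until \S\ref{finish} we may suppose that $h>0$. Write $P_p$ for $P_p(1)$.

\subsection{One large prime}

The argument below, with logarithms of unipotent elements and Jordan's theorem, follows ideas of Nori \cite{No} and Gabber (see \cite{Ka}, Chapter 12). It is arranged so that every constant is computable.

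\begin{lemma}\label{large}
One can compute $c$ and $p_0\ge\max(c,s,7)$ such that, for $p>p_0$, the group $P_p$ has index at most $c$ in $H(\Z_p)$ and is contained in the projection of $M$. Moreover each element of $P_p$ is a product of $3ch+1$ pro-$p$ elements of $H(\Z_p)$.
\end{lemma}

\begin{proof}
Say that $p$ is \emph{large} if it exceeds a suitable computable bound, at least $\max(s,2n)$. Put $\fl=L_p/pL_p$. By effective elimination, for large $p$ the equations of $H$ define a smooth connected group over $\F_p$ with Lie algebra $\fl$. Also $H(\Z_p)\to H(\F_p)$ is onto, $\lambda$ reduces to a homomorphism into $\fl/[\fl,\fl]$, and $|H(\F_p)|\le c_1p^h$ with $c_1$ computable.

If $u\in H(\F_p)$ is unipotent then $u^t=\exp(t\log u)$ for $t\in\F_p$. Substituting this in the equations of $H$ and in $\lambda$ gives polynomials in $t$ of degree less than $p$. Comparing linear terms we find that
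\[
\log u\in\fl,\qquad\lambda(u)=\log u+[\fl,\fl].
\]
Let $X$ be the image of $N_1$ in $H(\F_p)$, and let $\fn\le\fl$ be spanned by the logarithms of the unipotent elements of $X$.

\medskip
\emph{Step 1: $\fn=\fl$ for large $p$.} We use three finite subsets of $N_1$. Each is required to satisfy a linear condition over $\Q$, so it can be found by search, and the condition persists modulo large primes.

First, by density, $\operatorname{ad}\h$ lies in the span of finitely many maps $\Ad a$ with $a\in N_1$. As $\fn$ is $X$-invariant, it is therefore an ideal of $\fl$.

Secondly, Jordan's theorem gives a computable $J$ such that every finite subgroup of $\GL_h(\mathbb C)$ satisfies the law $[x^J,y^J]=1$. So does every linear group of degree at most $h$ over $\F_p$ of order prime to $p$, since it lifts to characteristic zero. Let $V$ be the sum of the spaces $(\Ad w-1)\h$, where $w$ runs over the values of $[x^J,y^J]$ in $N_1$. These values are dense in the set of commutators of $H$, so $[H,H]$ acts trivially on $\h/V$. Thus $[[\h,\h],\h]\le V$, and finitely many $w$ suffice for this inclusion. Now a unipotent $u\in X$ acts on $\fl$ as $\exp(\operatorname{ad}\log u)$, so acts trivially on $\fl/\fn$. Hence $X$ acts on $\fl/\fn$ through a group of order prime to $p$, and each $w$ acts trivially. It follows that $[[\fl,\fl],\fl]\le\fn$.

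Thirdly, finitely many elements $\lambda(a)$ with $a\in N_1$ span $\h/[\h,\h]$. So $\lambda(X)=\fl/[\fl,\fl]$. This $p$-group is the image of a Sylow $p$-subgroup of $X$, whence $\fn+[\fl,\fl]=\fl$.

Combining these, $[\fl,\fl]=[\fn+[\fl,\fl],\fl]\le\fn$, and so $\fn=\fl$.

\medskip
\emph{Step 2: counting.} Choose unipotent $u_1,\ldots,u_h\in X$ whose logarithms form a basis of $\fl$. The polynomial map
\[
(t_1,\ldots,t_h)\mapsto\exp(t_1\log u_1)\cdots\exp(t_h\log u_h)
\]
has degree at most $hn$, sends $\F_p^h$ into $X$, and has injective differential at $0$. Some $h$ of its coordinates have a nonzero Jacobian determinant, of degree at most $h^2n$. For large $p$ this determinant is nonzero on at least half of $\F_p^h$. By B\'ezout's theorem a fibre contains at most $(hn)^h$ such points. So the image has at least $|H(\F_p)|/c$ elements, where $c=2c_1(hn)^h$.

Thus $X$ has index at most $c$. For $p>c$ an element of order $p$ must fix every coset of $X$, so $X$ contains all unipotent elements of $H(\F_p)$. Let $S$ be the set of products of $h$ such elements. It is symmetric, contains $1$, and has density at least $1/c$. Hence $\langle S\rangle=S^{3c}$: otherwise elements of $S$-length $0,3,\ldots,3c$ would give $c+1$ disjoint translates of $S$. As $P_p$ is the preimage of $\langle S\rangle$ in $H(\Z_p)$, the assertions about its index and about products follow.

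\medskip
\emph{Step 3: lifting.} Lift $u_i$ to $x=1+Y\in N_1$. Then $Y^n\equiv0\bmod p$, so $Y^p\equiv0\bmod p^2$. The binomial theorem gives $x^p\equiv1+p\log u_i\bmod p^2$, and then $x^{p^j}\equiv1+p^j\log u_i\bmod p^{j+1}$ for all $j\ge1$. By $(*)$ the projection of $M$ contains the kernel of $H(\Z_p)\to H(\F_p)$. With Step 2, it contains $P_p$.
\end{proof}

\subsection{All primes together}

\begin{lemma}\label{together}
One can compute $m_0$, divisible by every prime $p\le p_0$, such that $P(m_0)\le M$.
\end{lemma}

\begin{proof}
Let $M^*$ be the closed subgroup generated by the pro-$p$ elements of $M$, for all $p>p_0$. By Lemma \ref{large}, its projection at each prime $\ell>p_0$ is exactly $P_\ell$. A finite simple quotient of $P_\ell$ is either cyclic of order $\ell$ or a non-abelian composition factor of $H(\F_\ell)$. In the second case it is of Lie type in characteristic $\ell$. No simple group is of Lie type in two characteristics greater than $7$ \cite{GLS}. By Goursat's lemma and compactness, $M^*$ projects onto $\prod_{\ell>p_0}P_\ell$.

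Let $p_1\ge p_0$ bound the prime divisors of $|\GL_n(\F_\ell)|$ for all $\ell\le p_0$. If $p>p_1$, a pro-$p$ element of $P_p$ lifts from this product to a pro-$p$ element of $M^*$. The components of the lift at primes $\ell\le p_0$ are trivial. Therefore
\[
\prod_{p>p_1}P_p\le M.
\]

Put $e=c!\,|\GL_n(\Z/(p_1!)^2\Z)|$, and let $a\in N_1$. Then $(a^e)_p\in P_p$ for $p>p_1$, so the product of the remaining components of $a^e$ lies in $M$. For $p\le p_1$ we have $(a^e)_p\equiv1\bmod p^2$, so these components are pro-$p$ elements for distinct primes $p$. Hence each of them lies in $M$.

Fix $p\le p_1$, and let $W\le\h_p$ be the $\Q_p$-span of the matrices $\log(a^e)_p$ with $a\in N_1$. It is invariant under $N_1$, so is an ideal. The elements $(a^e)_p$ act trivially on $\h_p/W$ and are Zariski-dense in $H_p$, so $[\h_p,\h_p]\le W$. Their images under $\lambda$ span $\h_p/[\h_p,\h_p]$. Thus $W=\h_p$.

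By computing logarithms to increasing precision we can therefore find elements $x_k$ of the form $(a^e)_p$, and $j=j_p\ge2$, with $p^jL_p\le\sum_k\Z_p\log x_k$. If $Y\in L_p$ and $p^jY=\sum t_k\log x_k$, then for $i\ge2j$
\[
\prod_kx_k^{\,p^{i-j}t_k}\equiv1+p^iY\bmod p^{i+1}.
\]
By $(*)$, $M$ contains $P_p(p^{2j})$. Take $m_0=\prod_{p\le p_1}p^{2j_p}$.
\end{proof}

\subsection{The quotient}\label{finish}

Let $m_0\mid m$, and put $P=P(m)$. If $p\mid m$ then $P_p(m)$ is a principal congruence subgroup, and a pro-$p$ group. Otherwise it is the group $P_p$ of Lemma \ref{large}. A matrix $x\in\GL_n(\Z_p)$ is a pro-$p$ element exactly when every entry of $(x-1)^n$ is a non-unit. This proves (ii) of Proposition \ref{box}, with $b=3ch+1$.

The group $M/P$ embeds in the product of the groups $H_p(\Z_p)/P_p(m)$, whose orders are bounded. As $K$ is finitely generated, some open subgroup of $K$ centralises them all. Since $\Gamma/N_1$ is finitely presented, $N_1$ is the normal closure of a finite set. So $M/P$ is topologically generated by finitely many finite conjugacy classes of $K/P$. A finitely generated subgroup of a product of groups of bounded order is finite. Hence $M/P$ is finite, and (i) follows.

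Now $\Delta(m)$ is an extension of the finite group $N/(\Gamma\cap P)$ by $\Gamma/N$. The surjection $\wh{\Delta(m)}\to K/P$ is injective on this finite subgroup. It induces an isomorphism modulo that subgroup by Lemma \ref{torus}(i), so it is an isomorphism. By (ii) and Theorem \ref{ax}, the word problem in $\Delta(m)$ is solvable. We can therefore list $N/(\Gamma\cap P)$, by closing the relators of $\Gamma/N$ under products and conjugation, and write down a presentation of the extension. This proves (iii).

\section{Rigidity}\label{rigidity}

In this section $\Gamma$ and $\Gamma^\dag$ are reduced, and $\theta:K\to K^\dag$ is an isomorphism. Choose a number field $k$ over which the characters of $G^\circ$ are defined and the composition factors $V_1,\ldots,V_t$ of the $G^\circ$-module $\h\otimes k$ are absolutely irreducible. Choose it to do the same for $\Gamma^\dag$. Let $\psi_j$ be the determinant of the action on $V_j$, and put $\psi=(\psi_1,\ldots,\psi_t)$.

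\subsection{Recognising $P$}

\begin{lemma}\label{psi}
The group $R$ has finite index in $\ker\psi$.
\end{lemma}

\begin{proof}
If not, $\psi$ kills a nontrivial torus $T$ that is central in a Levi subgroup of $G^\circ$. By Schur's lemma $T$ acts on each $V_j$ by scalars. These have determinant $1$ and $T$ is connected, so they are trivial. Also $T$ acts trivially on $\mathrm{Lie}(G)/\h$, because $H\ge[G^\circ,G^\circ]$. As $T$ acts semisimply, it centralises $\mathrm{Lie}(G)$. So $T$ is central in $G^\circ$, which is excluded.
\end{proof}

\begin{lemma}\label{power}
There is $e\ge1$ with the following property, for every prime $p$. If $g\in K$ is a pro-$p$ element whose closed normal closure is virtually pro-$p$, then $g^e\in P_p(m_0)$.
\end{lemma}

\begin{proof}
Let $W$ be the closed normal closure, and let $\ell\ne p$. The group $W\cap P_\ell(m_0)$ is both virtually pro-$p$ and virtually pro-$\ell$, so is finite. The continuous map $x\mapsto[g,x]$ takes $P_\ell(m_0)$ into it. Hence $g_\ell$ centralises an open subgroup of $H_\ell(\Z_\ell)$, and so centralises $H_\ell$.

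Put $e_1=|K:K^\circ|$, $e_2=|\ker\psi:R|$ and $e_3=|\ol N:P(m_0)|$. For almost all $\ell$ we have $\psi(g_\ell^{e_1})=1$, so $g_\ell^{e_1e_2}\in R$. By Lemma \ref{torus}(ii), $g^{e_1e_2}\in\ol N$. Thus $g'=g^{e_1e_2e_3}$ lies in $P(m_0)$. For $\ell\ne p$ the component $g'_\ell$ is a pro-$p$ element of a virtually pro-$\ell$ group, so has finite order. It is also central in $H_\ell$. There are at most two different groups $H_\ell$, so a further fixed power kills all these components.
\end{proof}

\begin{lemma}\label{boxes}
For all sufficiently divisible $m$ there is a multiple $m'$ of $m_0^\dag$ such that
\[
P_p^\dag(m')\le\theta(P_p(m))\le P_p^\dag(m_0^\dag)\qquad\text{for every }p.
\]
\end{lemma}

\begin{proof}
Let $x$ be a pro-$p$ element of $P_p(m_0)$. Its normal closure lies in $P_p(m_0)$, so is virtually pro-$p$. Lemma \ref{power} for $K^\dag$ gives $\theta(x)^{e^\dag}\in P_p^\dag(m_0^\dag)$. If $p\nmid e^\dag$, it follows that $\theta(x)\in P_p^\dag(m_0^\dag)$, and such elements $x$ generate $P_p(m_0)$. For each of the remaining primes, the powers $x^{e^\dag}$ fill a neighbourhood of $1$ in $H_p(\Z_p)$. This gives the second inclusion.

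The same argument for $\theta^{-1}$ gives $\theta^{-1}(P_p^\dag(m_0^\dag))\le P_p(m_0)=P_p(m)$ for almost all $p$. At each other prime, $\theta^{-1}$ maps an open subgroup of $P_p^\dag(m_0^\dag)$ into $P_p(m_0)$, and by continuity maps a smaller one into $P_p(m)$.
\end{proof}

So $\theta$ is a local isomorphism of $p$-adic Lie groups at every $p$. There are Lie algebra isomorphisms $f_p:\h_p\to\h_p^\dag$ with
\begin{equation}\label{local}
\theta(\exp X)=\exp f_p(X)\quad(X\in\h_p\text{ small}),
\end{equation}
and consequently
\begin{equation}\label{twine}
f_p\circ\Ad g_p=\Ad\theta(g)_p\circ f_p\quad(g\in K).
\end{equation}

\subsection{Proof of Proposition \ref{rigid}}

Put $K_1=K^\circ\cap\theta^{-1}((K^\dag)^\circ)$ and $K_1^\dag=\theta(K_1)$. These are open normal subgroups. Put $\Gamma_1=\Gamma\cap K_1$ and $\Gamma_1^\dag=\Gamma^\dag\cap K_1^\dag$, and let $U$ be the unit group of $\mathfrak{o}_k[1/ss^\dag]$.

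Let $\fp$ be a prime of $k$ not dividing $ss^\dag$. Since $\Gamma_1$ is Zariski-dense in $G^\circ$, the $V_j\otimes k_\fp$ are the composition factors of $\h\otimes k_\fp$ as a $K_1$-module. The same holds for $K_1^\dag$. By (\ref{twine}) and the Jordan--H\"older theorem, $t=t^\dag$, and there is a permutation $\sigma$, depending on $\fp$, such that
\begin{equation}\label{match}
\psi_j(g)=\psi^\dag_{\sigma(j)}(\theta(g))\qquad(g\in K_1,\ 1\le j\le t)
\end{equation}
holds in $k_\fp$.

We claim that for some $\sigma$ the identities (\ref{match}) hold in $\wh U$. Otherwise each $\sigma$ yields an element $w_\sigma\ne1$ of $\wh U$, the ratio of the two sides for suitable $g$ and $j$. Lemma \ref{kummer} supplies a prime $\fp\nmid ss^\dag$ at which no $w_\sigma$ is trivial, contrary to the last paragraph. After renumbering, then, $\psi=\psi^\dag\circ\theta$ on $K_1$.

It follows that the subgroups $\psi(\Gamma_1)$ and $\psi^\dag(\Gamma_1^\dag)$ of $U^t$ have the same closure in $\wh U^t$. So they are equal; call them $B$. Let $E$ and $E^\dag$ be the kernels of $\psi$ on $K_1$ and of $\psi^\dag$ on $K_1^\dag$. Then $\theta(E)=E^\dag$, and taking preimages of $B$ gives
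\[
\theta(E\Gamma_1)=E^\dag\Gamma_1^\dag.
\]

We finish with the cohomological argument of \cite{S2}, \S4.3. Conjugation by $\Gamma$ permutes the $\psi_j$, and $K=K_1\Gamma$, so $E$ is normal in $K$. As $K_1/E$ is abelian, $E\Gamma_1$ is normal too. In $K/E\Gamma_1$, both $E\Gamma$ and $\theta^{-1}(E^\dag\Gamma^\dag)$ give complements to the normal subgroup
\[
K_1/E\Gamma_1\cong\wh B/B,
\]
which is a power of $\wh\Z/\Z$. This subgroup is uniquely divisible and has finite index, so the first cohomology vanishes and the two complements are conjugate. Hence $\theta(v^{-1}E\Gamma v)=E^\dag\Gamma^\dag$ for some $v\in K$.

It remains to see that $E\Gamma=\Gamma^\sharp$; the same will hold for $\Gamma^\dag$. The group $E$ contains the open subgroup $\ol N\cap K_1$ of $\ol N$, so $\ol N\le EN$. Conversely, by Lemmas \ref{psi} and \ref{torus}(ii), the image of $E$ in $K^\circ/\ol N$ is a torsion group. The torsion of this completed abelian group lies in $\Gamma^\circ/N$. So $E\le\ol N\Gamma$.

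\section{Going first-order}\label{logic}

We keep the hypothesis that $\Gamma$ and $\Gamma^\dag$ are reduced. Formulas are in the language of rings. The components at $p$ of a given matrix, and the equations of $H_p$, depend only on whether $s$ is a unit in $\Z_p$. So they may appear in formulas.

\subsection{One formula for all primes}

\begin{lemma}\label{definable}
Let $\theta:K\to K^\dag$ be an isomorphism. For sufficiently divisible $m$ there is a formula $\Phi(\mathbf t;x,y)$ such that, for every $p$, some value of the tuple $\mathbf t$ in $\Z_p$ makes $\Phi$ define the graph of $\theta|_{P_p(m)}$.
\end{lemma}

\begin{proof}
Fix $p$, write $f=f_p$, and work over an algebraic closure of $\Q_p$. In the Lie algebra of a character-free group, a matrix is nilpotent exactly when its image modulo the radical is ad-nilpotent. So $f$ preserves nilpotency. The nilpotent elements span $\h_p$, so the graph $\mathfrak y$ of $f$ is spanned by nilpotent matrices.

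Let $Y\le H_p\times H_p^\dag$ be generated by the pairs $(\exp X,\exp f(X))$ with $X$ nilpotent. This is a connected algebraic group with Lie algebra $\mathfrak y$, and each of its elements is a product of $2n^2$ such pairs (\cite{Bo}, 2.2 and \S7). By quantifier elimination for algebraically closed fields, the relation $(x,y)\in Y$ is given by a quantifier-free formula in $x$, $y$ and the matrix of $f$ with respect to fixed rational bases. The formula depends only on the pair $(H_p,H_p^\dag)$, for which there are at most four possibilities. We let $\mathbf t$ consist of numerators and a common denominator for the matrix of $f$.

Both projections of $Y$ are isogenies. In particular, if $(1,z)\in Y$ then $z$ is central of finite order. Let $\mu$ be a multiple of $4$ that kills the torsion in the centre of every $H_p^\dag$. Take $m$ as in Lemma \ref{boxes}, and so divisible that for each $p\mid\mu$, equation (\ref{local}) holds throughout $P_p(m)$ and $\theta(P_p(m))$ consists of matrices congruent to $1$ modulo $\mu$.

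\medskip
\emph{Claim.} If $x\in P_p(m)$ is a pro-$p$ element, then $\theta(x)$ is the unique pro-$p$ element $y\in H_p^\dag(\Z_p)$ with $y\equiv1\bmod\mu$ and $(x,y)\in Y$.

\medskip
For $p\mid\mu$, the element $\theta(x)$ has these properties by the choice of $m$. Two candidates differ by a matrix of finite order congruent to $1$ modulo $\mu$, so they are equal.

Let $p\nmid\mu$. Write $(x,\theta(x))=(x,y')(1,z)$ with $(x,y')\in Y$. By (\ref{twine}) the pair $(x,\theta(x))$ normalises $\mathfrak y$. So does $(x,y')$. Hence $\Ad z=1$ and $z$ is central. By (\ref{local}), $(x,\theta(x))^{p^j}\in Y$ for some $j$, so $(1,z)^{p^j}\in Y$. Thus $z$ has finite order and $z^\mu=1$. As $p\nmid\mu$ we get $(1,z)\in Y$, and therefore $(x,\theta(x))\in Y$. Two candidates differ by a central element killed by $\mu$. They commute, so their ratio is also a pro-$p$ element, and is trivial. The claim is proved.

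\medskip
Let $\Phi$ say that $x=x_1\cdots x_b$ and $y=y_1\cdots y_b$, where each $x_i$ is a pro-$p$ element of $P_p(m)$ and $y_i$ is related to $x_i$ as in the claim. By Proposition \ref{box}(ii) this defines the graph.
\end{proof}

\subsection{The distinguished subgroup}

A finitely generated subgroup $A\le\Gamma$ is itself a matrix group, with its own $G_A$, $R_A$, $N_A$ and $A^\sharp$.

\begin{lemma}\label{marked}
If $\ol A$ is normal in $K$, then $\ol A\cap\Gamma^\sharp\le A^\sharp$.
\end{lemma}

\begin{proof}
The group $G_A$ is normal in $G$. So $(G_A\cap R)^\circ$ is normal in $R$. It is therefore character-free, and lies in $R_A$. Let $q$ be its index in $G_A\cap R$.

Take $y\in\ol A\cap\Gamma^\sharp$. Multiplying by an element of $A$, we may assume $y\in\ol{A^\circ}$. The image of $y$ in $K/\ol N$ lies in $\Gamma/N$ and in the closure of the image of $A^\circ$, hence in that image. So we may further assume $y\in\ol N$. Then $y_p^q\in R_A$ for $p\nmid s$, and Lemma \ref{torus}(ii) gives $y^q\in\ol{N_A}$. Thus $y$ is a torsion element in the completion of the abelian group $A^\circ/N_A$, and $y\in\ol{N_A}A^\circ$.
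\end{proof}

\subsection{Proof of Proposition \ref{sentences}}

Let $A$ be generated by the values $u_j(\mathbf g)$ of given words. Apply Proposition \ref{box} to $A^\dag$ to obtain $Q=\prod Q_p$, with the $Q_p$ uniformly definable and $(A^\dag)^\sharp=QA^\dag$.

\medskip
\emph{Data.} There is one sentence in $\Sigma$ for each choice of
\begin{itemize}
\item multiples $m$ of $m_0$ and $m'$ of $m_0^\dag$;
\item elements $\gamma_1,\ldots,\gamma_d\in\Gamma^\dag$ whose images generate $\Delta^\dag(m')$;
\item elements $a_j\in A^\dag$, one for each $u_j$;
\item a formula $\Phi(\mathbf t;x,y)$.
\end{itemize}
These choices can be enumerated, by Proposition \ref{box}(iii). Let $\mathcal R$ be the computed set of defining relators for $\Delta(m)$, so that $w(\mathbf g)\in P(m)$ for $w\in\mathcal R$.

\medskip
\emph{The sentence.} It says that there exist $\mathbf t$ and $v_1,\ldots,v_d\in P_p^\dag(m')$ such that, with $y_i=v_i(\gamma_i)_p$:
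\begin{itemize}
\item[(S1)] $\Phi(\mathbf t;\cdot,\cdot)$ is the graph of a homomorphism $\varphi_p:P_p(m)\to P_p^\dag(m_0^\dag)$ whose image contains $P_p^\dag(m')$;
\item[(S2)] $\varphi_p\bigl((g_i)_p^{-1}x(g_i)_p\bigr)=y_i^{-1}\varphi_p(x)y_i$ for all $i$ and all $x\in P_p(m)$;
\item[(S3)] $\varphi_p(w(\mathbf g)_p)=w(\mathbf y)$ for each $w\in\mathcal R$;
\item[(S4)] $u_j(\mathbf y)\in Q_p\,(a_j)_p$ for each $j$.
\end{itemize}

\emph{Proof of (i).} Suppose the sentence is true in every $\Z_p$, and choose witnesses. Each $\varphi_p$ is continuous, because subgroups of finite index in a compact $p$-adic Lie group are open. Assembling the components gives a continuous homomorphism $\varphi:P(m)\to K^\dag$ and elements $y_i\in P^\dag(m')\gamma_i\subseteq K^\dag$.

Let the free profinite group $\wh F_d$ act on $P(m)$ through $g_1,\ldots,g_d$. By (S2), $\varphi$ and the $y_i$ define a continuous homomorphism $P(m)\rtimes\wh F_d\to K^\dag$. There is also a natural surjection $P(m)\rtimes\wh F_d\to K$, injective on $P(m)$. By Proposition \ref{box}(iii), $\mathcal R$ presents $K/P(m)$ as a profinite group. So the kernel of this surjection is the closed normal subgroup generated by the elements $w(\mathbf g)^{-1}\cdot w$ with $w\in\mathcal R$.

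By (S3) these elements die in $K^\dag$. We obtain a continuous homomorphism $K\to K^\dag$ extending $\varphi$ and sending $g_i$ to $y_i$. Its image contains $P^\dag(m')$ by (S1), hence the $\gamma_i$, and hence $\Gamma^\dag$. So it is onto. By (S4) it maps $\ol A$ into $\ol{A^\dag}$.

\medskip
\emph{Proof of (ii).} Let $\theta$ be an isomorphism with $\theta(\ol A)=\ol{A^\dag}$. Inner automorphisms preserve $\ol A$, so by Proposition \ref{rigid} we may assume that $\theta(\Gamma^\sharp)=(\Gamma^\dag)^\sharp$. Choose $m$, $m'$ and $\Phi$ by Lemmas \ref{boxes} and \ref{definable}.

Since $(\Gamma^\dag)^\sharp=P^\dag(m')\Gamma^\dag$, we can write $\theta(g_i)=v_i\gamma_i$ with $v_i\in P^\dag(m')$ and $\gamma_i\in\Gamma^\dag$. The $\gamma_i$ generate a dense subgroup of $K^\dag/P^\dag(m')=\wh{\Delta^\dag(m')}$, so they generate $\Delta^\dag(m')$. By Lemma \ref{marked}, $\theta(u_j(\mathbf g))\in Qa_j$ for some $a_j\in A^\dag$. For these data, the restrictions of $\theta$ and the components of the $v_i$ satisfy (S1)--(S4) at every prime.

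\section{Back to profinite completions}\label{applications}

It remains to prove Theorem \ref{prof}. In case (a) the profinite and congruence completions coincide, so Theorem \ref{iso} applies directly.

\subsection{Polycyclic-by-free groups}

Let $E$ have a virtually polycyclic normal subgroup $A$ with $E/A$ free of rank $d$. If $d=1$ we may enlarge $A$ to $E$, so assume $d\ne1$. Running through Tietze transformations, we eventually find a presentation that exhibits $E$ as a semidirect product $A\rtimes F_d$ of this kind. Then $\wh E=\wh A\rtimes\wh F_d$. Let $\Omega$ be the closure of the image of $E$ in $\mathrm{Aut}(\wh A)$; it contains the inner automorphisms.

\begin{lemma}\label{free}
$\wh E\cong\wh{E^\dag}$ if and only if $d=d^\dag$ and some isomorphism $\wh A\to\wh{A^\dag}$ carries $\Omega$ to $\Omega^\dag$.
\end{lemma}

\begin{proof}
A non-abelian free profinite group has no nontrivial virtually soluble closed normal subgroup (\cite{RZ}, Chapter 8). So $\wh A$ is the largest such subgroup of $\wh E$, and the conditions are necessary.

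Conversely, identify $\wh A$ with $\wh{A^\dag}$ so that $\Omega=\Omega^\dag$. Let $t_1,\ldots,t_d$ be the basis of $F_d\le E$. Its image generates $\Omega/\mathrm{Inn}(\wh A)$. By Gasch\"utz's lemma (\cite{RZ}, \S2.5), this image lifts to a generating $d$-tuple $t_1',\ldots,t_d'$ of the free profinite complement in $\wh{E^\dag}$, and that tuple is a basis. Multiply each $t_i'$ by an element of $\wh A$ so that it induces the same automorphism as $t_i$. The identity on $\wh A$ and the map $t_i\mapsto t_i'$ then define an isomorphism.
\end{proof}

The holomorph of $A$ embeds in some $\GL_n(\Z)$ \cite{We}, so $E$ has an integral representation that is faithful on $A$. We find one by search, testing faithfulness on $A$ by the algorithms of \cite{BCRS}. Let $\Lambda$ be the additive span of $A$ in $\mathrm{M}_n(\Z)$. Let $\Gamma\le\GL(\Lambda)$ be generated by $A$, acting by right multiplication, and $E$, acting by conjugation.

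The closure of $A$ is $\wh A$ (\cite{S1}, Chapter 10, Proposition 5). The closure of the image of $E$ fixes $1\in\Lambda$, so meets $\wh A$ trivially. It acts faithfully on $\wh A$, because the $A$-orbit of $1$ spans $\Lambda$. Hence $\ol\Gamma=\wh A\rtimes\Omega$, and the group of automorphisms that this induces on $\wh A$ is $\Omega$. So the second condition of Lemma \ref{free} holds exactly when some isomorphism $\ol\Gamma\to\ol{\Gamma^\dag}$ carries $\ol A$ onto $\ol{A^\dag}$. Theorem \ref{iso} decides this, proving (b).

\subsection{Lattices}

Let $E$ be a lattice as in (c). It suffices to construct an integral representation of $E$ whose congruence completion is $\wh E$. We use three known results.

\begin{itemize}
\item (Arithmeticity \cite{Ma}.) A subgroup of finite index in $E$ is isomorphic to an arithmetic subgroup of $H=\mathrm{Res}_{k/\Q}\mathbf G$, where $\mathbf G$ is a simply connected, absolutely almost simple, isotropic group over a number field $k$.
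\item (Superrigidity \cite{Ma}.) A homomorphism from such an arithmetic subgroup to $\GL_n(\Q)$ agrees, on a subgroup of finite index, with a $\Q$-morphism of $H$.
\item (Congruence subgroup property \cite{Ra,PR}.) The congruence kernel of such an arithmetic subgroup is finite, of order at most the number of roots of unity in $k$.
\end{itemize}

Search for a subgroup $E_0$ of finite index and a homomorphism $\sigma:E_0\to\GL_n(\Z)$ whose image has nontrivial, connected, semisimple, simply connected Zariski closure. The search succeeds by arithmeticity. By superrigidity, the closure is isomorphic to $H$, the image is arithmetic, and $\ker\sigma$ is finite. So $\ker\sigma$ is central in the ambient Lie group. That group is linear, so its centre has order at most $2^h$, where $h=\dim H$. Since $|k:\Q|\le h$, there are at most $2h^2$ roots of unity in $k$. Thus the kernel $C$ of
\[
\wh{E_0}\to K=\ol{\sigma(E_0)}
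\]
has order at most $c=2^{h+1}h^2$.

We claim that $\wh{E_0}$ has an open subgroup of computably bounded index that meets $C$ trivially. Choose $m$ divisible by $4m_0$ and by $c!$, such that for $p\nmid m$ we have $p\ge5$ and $H$ reduces modulo $p$ to a simply connected semisimple group. Here $N=\sigma(E_0)$, so $|K:P(m)|$ is finite and computable. Let $D$ be the centraliser of $C$ in the preimage of $P(m)$; its index there divides $c!$. It is a central extension of $P'\times P''$ by $C_1=C\cap D$, where
\[
P''=\prod_{p\nmid m}P_p(m)
\]
and $P'$ is open in the torsion-free pronilpotent group $\prod_{p\mid m}P_p(m)$.

For $p\nmid m$, the group $H(\F_p)$ is generated by unipotent elements, is perfect, and has trivial Schur multiplier \cite{GLS}. The kernel of $H(\Z_p)\to H(\F_p)$ is pro-$p$, and $p>c$. It follows that $H^1(P'',C_1)=H^2(P'',C_1)=0$. So $P''$ has a unique lift to $D$, which is normal. The quotient of $D$ by this lift is a central extension of $P'$ by $C_1$. It is the product of its Sylow $p$-subgroups for $p\mid m$, each of rank at most $n^2+c$.

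A pro-$p$ group of given rank has a powerful open subgroup $W$ of explicitly bounded index. Moreover $W^{p^c}$ has explicitly bounded index and consists of $p^c$th powers (\cite{DDMS}, Chapter 3). If $w^{p^c}\in C_1$ then $w\in C_1$, as $P'$ is torsion-free, and so $w^{p^c}=1$. The preimage in $D$ of the product of the groups $W^{p^c}$ establishes the claim.

We can therefore compute $j$ such that some open subgroup of index at most $j$ in $\wh E$ meets $C$ trivially. Take the representation of $E$ induced from $\sigma$, and add the permutation representations on the cosets of all subgroups of index at most $j$. The resulting map $\wh E\to\GL_{n'}(\wh\Z)$ is injective. Doing this for both lattices and applying Theorem \ref{iso} proves (c).

\end{document}
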